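# Linear Time Runs by Replaying a Stack Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Runs are the periodic substrings that cannot be extended. The string `mississippi` has four: `ississi` = (`iss`)<sup>7/3</sup>, `pp`, and two occurrences of `ss`. Ellert and Fischer (ICALP 2021) proved that all runs of a length-$n$ string over a general ordered alphabet can be computed in $O(n)$ time. We give a short, self-contained proof of their theorem. We apply the textbook stack algorithm for next smaller values to the suffixes, and keep a log of its steps. After a long match, the algorithm repeats its own earlier steps, simply because it is deterministic, so the results of its comparisons can be read from the log. This observation replaces both the Lyndon array construction cited by the original proof and that proof's case analysis for right extensions.

## 1 Introduction and Related Work

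A run is a substring that spans at least two copies of its shortest period and cannot be extended with that period in either direction. In `mississippi`, for instance, `ississi` is a run of period three. Every square of a string lies inside a run, so the runs describe all of its tandem repetitions. Kolpakov and Kucherov [11] showed that a length-$n$ string has $O(n)$ runs, and computed them in $O(n)$ time from the Lempel-Ziv factorization. Over a *general ordered alphabet*, whose symbols can only be compared, this factorization is not computable in linear time [12].

Bannai et al. [2] avoided the factorization by reducing the problem to the Lyndon array and $O(n)$ longest common extensions (LCEs). For general ordered alphabets, this led to time bounds of $O(n\lg^{2/3}n)$ [13], $O(n\lg\lg n)$ [8], and $O(n\alpha(n))$ [4]. Ellert and Fischer [6] then achieved $O(n)$, as conjectured by Kosolobov [13]. Their proof takes the Lyndon array from the algorithm of Bille et al. [3]. It computes the right LCEs by distinguishing six subcases, and the left LCEs by means of three structural properties and two further cases.

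The Lyndon array construction was later revisited by Badkobeh et al. [1] and simplified by Ellert [5], whose algorithm also yields the right LCEs. Combining [5] with the left LCEs of [6] gives the simplest previous proof that we know of. The analysis in [5] develops the structure of the edges that lead to next and previous smaller suffixes: they spell Lyndon words, do not cross, and form chains. A three-case rule relates the LCEs of adjacent edges, and a procedure in the style of Manacher [16] recovers LCEs from shifted edges. Recent work still follows this framework [17].

**Our Contributions.** We prove the theorem of Ellert and Fischer from scratch, including the construction of the Lyndon array. The new ingredient is to index LCEs by the *time* at which they were computed, rather than by text positions or edges. A single pointer into the log then supplies every value that we need to reuse. The justification (Lemma 6) is that two stretches of the same computation behave identically while they read identical symbols. It involves no Lyndon words, no non-crossing property, no three-case rule, and no separate treatment of periodicity.

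The other ingredients are known, and we include short proofs of them.

- Section 3 is the reduction of Bannai et al. [2], in the form used in [6].
- The sequence of suffix comparisons in Section 4.1 is the one used in [5]. Copying parts of the push/pop sequence after a long match is already an idea of Bille et al. [3].
- Scanning only beyond a frontier is the technique of Manacher's algorithm and the Z-algorithm [16, 15, 9], and is central to [5, 6].
- The algorithm in Section 4.2 is that of [6]. We derive its correctness from one direct lemma.

**A Note on the Model.** We work on a word RAM with words of $\Omega(\lg n)$ bits. The only operation on symbols is a constant-time comparison with outcome $<$, $=$, or $>$. All algorithms are deterministic and all bounds hold in the worst case. The order cannot be dispensed with, since detecting a square by equality tests alone requires $\Omega(n\lg n)$ of them [15].

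Section 2 fixes the notation. Section 3 reads off the runs from three arrays, and Section 4 computes these arrays in linear time.

## 2 Preliminaries

**Strings.** The input is $S[1..n]$. We add two sentinels $S[0]<S[n+1]$, both smaller than every alphabet symbol. We write $S[i..j)$ for $S[i..j-1]$, $S_i$ for the suffix $S[i..n+1]$, and $\prec$ for the lexicographical order. For $i<j$, the *right LCE* $\mathrm{lce}_r(i,j)$ is the largest $\ell$ with $S[i..i+\ell)=S[j..j+\ell)$. For $0<i<j$, the *left LCE* $\mathrm{lce}_\ell(i,j)$ is the largest $\ell$ with $S[i-\ell..i)=S[j-\ell..j)$. The sentinels are unique, so every extension stops at a mismatch and contains no sentinel.

**Repetitions and Runs.** An integer $p\ge1$ is a *period* of $S[s..e]$ if $S[x]=S[x+p]$ for all $x\in[s,e-p]$. A *run* is a triple $\langle s,e,p\rangle$ with $1\le s\le e\le n$ such that $p$ is the shortest period of $S[s..e]$, and

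$$e-s+1\ge 2p,\qquad S[s-1]\ne S[s-1+p],\qquad S[e+1]\neq S[e+1-p].$$

If $\alpha$ and $\beta$ are non-empty, then $\beta\alpha$ is a *non-trivial rotation* of $\alpha\beta$. We use one classical fact without proof: a string that equals one of its non-trivial rotations is a power of a shorter string [14].

**Next Smaller Suffixes.** Our goal in Section 4 will be to compute the following arrays.

**Definition 1.** For $i\in[1,n]$, let $\mathsf{nss}[i]$ be the least $j>i$ with $S_j\prec S_i$. (It exists because $S_{n+1}\prec S_i$.) Let $R[i]=\mathrm{lce}_r(i,\mathsf{nss}[i])$ and $L[i]=\mathrm{lce}_\ell(i,\mathsf{nss}[i])$.

The values $\mathsf{nss}[i]-i$ form the Lyndon array [10, 7], but we will not need this fact.

**Lemma 2.** *If $j=\mathsf{nss}[i]$, then $S[i..j)$ has no period $p<j-i$.*

*Proof.* Otherwise $S[i..j-p)=S[i+p..j)$. Removing this common prefix from $S_i\prec S_{i+p}$ gives $S_{j-p}\prec S_j$. But $j-p\in(i,j)$, so $S_{j-p}\succ S_i\succ S_j$. ∎

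## 3 From Next Smaller Suffixes to Runs

Following [2, 6], we split the runs into two classes according to the mismatch that ends them.

**Definition 3.** A run $\langle s,e,p\rangle$ is *decreasing* if $S[e+1]<S[e+1-p]$.

In a decreasing run, this mismatch shows that $S_i\succ S_{i+p}$ for every $i\in[s,s+p)$.

**Lemma 4.** *For each decreasing run $\langle s,e,p\rangle$, exactly one $i\in[s,s+p)$ satisfies $\mathsf{nss}[i]=i+p$.*

*Proof.* The strings $S[i..i+p)$ with $i\in[s,s+p)$ are the rotations of $S[s..s+p)$. They are distinct, since otherwise $S[s..s+p)$ would be a power of a shorter string and the run would have a shorter period. Let $w=S[i..i+p)$ be the smallest of them.

Fix $y\in(i,i+p)$ and write $w=\alpha\beta=\beta'\alpha'$, where $\beta=S[y..i+p)$ and $|\beta'|=|\beta|$. From $\beta\alpha\succ w=\beta'\alpha'$ we get $\beta\succeq\beta'$. Equality would imply $\alpha\succ\alpha'$, and then the rotation $\alpha'\beta'$ would be smaller than $\alpha\beta=w$. Hence $\beta\succ\beta'$, and so $S_y\succ S_i$. Together with $S_{i+p}\prec S_i$, this gives $\mathsf{nss}[i]=i+p$.

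If two indices $i<i'$ in $[s,s+p)$ had this property, then $i<i'<i+p<i'+p$ would yield the contradiction $S_{i'}\succ S_i\succ S_{i+p}\succ S_{i'}$. ∎

It therefore suffices to extend each substring $S[i..\mathsf{nss}[i])$ in both directions.

**Algorithm 1.** Report the decreasing runs.

```
1  for i = 1 to n:
2      p ← nss[i] − i
3      if L[i] < p ≤ L[i] + R[i]:
4          report ⟨i − L[i], nss[i] + R[i] − 1, p⟩
```

**Lemma 5.** *Given $\mathsf{nss}$, $R$, and $L$, Algorithm 1 takes $O(n)$ time and reports exactly the decreasing runs, each of them once.*

*Proof.* A reported substring has period $p$ and length $L[i]+p+R[i]\ge2p$, and the period breaks at both ends. It has no shorter period by Lemma 2. The mismatch at its right end is the one that decides $S_i\succ S_{i+p}$, so it is a decreasing run.

Conversely, a decreasing run $\langle s,e,p\rangle$ is reported in iteration $i$ if and only if $\mathsf{nss}[i]=i+p$ and $i\in[s,s+p)$. Indeed, for such an $i$ we have $L[i]=i-s$ and $R[i]=e+1-i-p$. By Lemma 4 there is exactly one such iteration. ∎

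## 4 Algorithms for Computing the Arrays

We compute LCEs by scanning, with one standard shortcut. A *frontier* $c$ marks the furthest position reached by any previous scan. Suppose that we want an LCE of value $\ell$, and that the frontier is $k$ symbols ahead of the starting point. If $k\le0$, we scan from the start. If $k>0$, we obtain $\min(\ell,k)$ from an earlier result and scan on from that offset.

If $\ell<k$, the first test finds a mismatch. Otherwise, all matches occur at positions that the frontier has not yet passed, and we then move the frontier past them. Each position of $S[1..n]$ thus accounts for at most one match, and each LCE for one mismatch. Computing $m$ LCEs takes at most $n+m$ symbol comparisons, and the only task left is to find $\min(\ell,k)$ in constant time.

### 4.1 Computing the Next Smaller Suffixes and Right LCEs

The usual algorithm for next smaller values keeps a stack, initially containing $0$, and a *cursor* $j$, initially $1$. A *step* compares the pair $(i,j)$, where $i$ is the top of the stack:

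- If $S_i\succ S_j$, it pops $i$ and sets $\mathsf{nss}[i]=j$.
- If $S_i\prec S_j$, it pushes $j$ and increments the cursor.

The suffixes on the stack increase from bottom to top. Hence cursor $j$ pops exactly those entries whose suffixes exceed $S_j$, and the values $\mathsf{nss}[i]$ are correct. The indices $1,\dots,n+1$ are pushed and $1,\dots,n$ are popped, so there are $2n+1$ steps.

We number the steps from $1$. Let $\mathsf{born}[i]$ be the number of the step that pushes $i$, with $\mathsf{born}[0]=0$. A step that compares $(i,j)$ *ends at* $j+\mathrm{lce}_r(i,j)$.

Two steps that compare $(x,y)$ and $(x',y')$ are *$k$-alike* if $S_x$ and $S_{x'}$ have the same first $k$ symbols, and so do $S_y$ and $S_{y'}$. (For $k\le 0$ the condition is void.) In that case

$$\min(\mathrm{lce}_r(x,y),\,k)=\min(\mathrm{lce}_r(x',y'),\,k).\tag{1}$$

If moreover one of the two LCEs is less than $k$, then both steps meet the same mismatch at the same offset, so both push or both pop.

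The idea is now simple. If a step compares $(i,j)$ and ends at $c$, then $S_j$ looks like $S_i$ up to position $c$. Until a comparison reaches $c$, the algorithm must therefore treat $j$ as it once treated $i$. Table 1 shows an example.

| earlier step | pair | LCE | action | later step | pair | LCE | action |
|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| 3 | (0,2) | 0 | push | 9 | (0,5) | 0 | push |
| 4 | (2,3) | 0 | push | 10 | (5,6) | 0 | push |
| 5 | (3,4) | 1 | pop | 11 | (6,7) | 1 | pop |
| 6 | (2,4) | 0 | push | 12 | (5,7) | 0 | push |
| 7 | (4,5) | 0 | pop | 13 | (7,8) | 0 | pop |
| 8 | (2,5) | 4 | pop | 14 | (5,8) | 1 | pop |

**Table 1.** For `mississippi`, step 8 matches `issi` and ends at $c=9$. The following steps replay the log from step $\mathsf{born}[2]=3$ onwards, until step 14 reaches $c$.

**Lemma 6 (Replay).** *Let step $t$ compare $(i,j)$ and end at $c$. Put $q=\mathsf{born}[i]$ if it pops, and $q=\mathsf{born}[i]+1$ if it pushes. Let $v\ge0$, and suppose that steps $t+1,\dots,t+v$ all end before $c$ and that step $t+1+v$ exists, with cursor $j'$. Then $q+v\le t$, and steps $q+v$ and $t+1+v$ are $(c-j')$-alike.*

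*Proof.* Let $d=j-i$, so that $S[i..c-d)=S[j..c)$.

Suppose first that step $t$ pops $i$, and let $h$ be the entry below $i$. Step $q$ compared $(h,i)$, and step $t+1$ compares $(h,j)$. These steps are $(c-j)$-alike, which settles $v=0$. If $v>0$, then step $t+1$ ends before $c$, so it acts like step $q$ and pushes $j$.

We may thus assume that $j$ is pushed by step $t$ or step $t+1$. In either case, the pairs of steps that remain to be considered are

$$a=\mathsf{born}[i]+r\quad\text{and}\quad b=\mathsf{born}[j]+r\qquad(r=1,2,\dots).$$

We maintain the following invariant for as long as all steps strictly between $t$ and $b$ end before $c$.

> We have $a\le t$. Adding $d$ to the cursor and to the stack entries from $i$ upwards before step $a$ gives the cursor and the stack entries from $j$ upwards before step $b$.

For $r=1$, these parts of the stack consist of $i$ alone and $j$ alone, and the cursors are $i+1$ and $j+1$. Also $a\le t$, because $i$ was pushed before step $t$.

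Assume the invariant for some $r$. Then step $a$ compares a pair $(x,y)$ with $i\le x<y$, and step $b$ compares $(x+d,y+d)$. For $k=c-(y+d)$, the first $k$ symbols of $S_x$ and of $S_y$ lie within $S[i..c-d)$. Hence the two steps are $k$-alike, as the lemma claims.

If step $b$ ends before $c$, then the two steps have the same LCE and perform the same operation. In particular, step $a$ ends before $c-d$, so it is not step $t$. Thus $a<t$. Step $a$ does not pop $i$, since $i$ is still on the stack when step $t$ begins. The invariant therefore holds for $r+1$. ∎

Algorithm 2 is the stack algorithm with a log of all LCEs and a pointer $q$ that follows Lemma 6.

**Algorithm 2.** Compute $\mathsf{nss}$ and $R$.

```
 1  stack ← (0);  born[0] ← 0;  j ← 1;  c ← 0;  q ← 0
 2  for t = 1 to 2n + 1:
 3      i ← top of stack;  ℓ ← 0
 4      if j < c:  ℓ ← min(log[q], c − j)
 5      while S[i + ℓ] = S[j + ℓ]:  ℓ ← ℓ + 1
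 6      log[t] ← ℓ;  q ← q + 1
 7      if S[i + ℓ] > S[j + ℓ]:
 8          if j + ℓ ≥ c:  c ← j + ℓ;  q ← born[i]
 9          pop i;  nss[i] ← j;  R[i] ← ℓ
10      else:
11          if j + ℓ ≥ c:  c ← j + ℓ;  q ← born[i] + 1
12          push j;  born[j] ← t;  j ← j + 1
```

**Lemma 7.** *Algorithm 2 computes $\mathsf{nss}$ and $R$ in $O(n)$ time and space.*

*Proof.* Assume inductively that all steps before the current one were executed and logged correctly. If $j<c$, apply Lemma 6 to the most recent step that assigned $c$ in line 8 or 11. All steps since then have ended before $c$, and each has incremented $q$. Hence $q$ is the number of an already logged step that is $(c-j)$-alike to the current one. By (1), line 4 sets $\ell=\min(\mathrm{lce}_r(i,j),c-j)$.

Whether or not $j<c$, line 5 then finds $\mathrm{lce}_r(i,j)$, and the step is executed correctly. The frontier argument, applied to the position $j+\ell$, bounds the number of tests in line 5 by $n+(2n+1)$. Everything else takes constant time per step. ∎

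### 4.2 Computing the Left LCEs

With $\mathsf{nss}$ known, we compute $L$ from right to left. No log is needed here, because a left extension copies the $\mathsf{nss}$ array along with the text.

**Lemma 8.** *Let $j=\mathsf{nss}[i]$, $d=j-i$, and $c=i-L[i]$. Every $x\in[c,i)$ satisfies $\mathsf{nss}[x]\le i$ and $\mathsf{nss}[x+d]=\mathsf{nss}[x]+d$.*

*Proof.* We have $S[c..i)=S[c+d..j)$. We first show, by downward induction on $x\in[c,i)$, that

$$S_x\succ S_{x+d}\succeq S_i\succ S_j.\tag{2}$$

The first inequality results from prepending $S[x..i)$ to both sides of the last. The middle one holds by the definition of $\mathsf{nss}[i]$ if $x+d\in[i,j)$, and by induction if $x+d<i$. In particular, (2) gives $\mathsf{nss}[x]\le i$.

It remains to show that $S_x\succ S_y\iff S_{x+d}\succ S_{y+d}$ for all $y\in(x,i]$. Let $k=i-y$. The strings $S[x..x+k)$ and $S[y..i)$ lie within $S[c..i)$, so they reappear at $x+d$ and $y+d$. If they differ, their first mismatch decides both comparisons. If they are equal, the comparisons reduce to $S_{x+k}\succ S_i$ and $S_{x+k+d}\succ S_j$. Both are true by (2), since $x+k<i$. ∎

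**Algorithm 3.** Compute $L$.

```
1  c ← n + 1;  d ← 0
2  for x = n down to 1:
3      y ← nss[x];  ℓ ← 0
4      if x > c:  ℓ ← min(L[x + d], x − c)
5      while S[x − ℓ − 1] = S[y − ℓ − 1]:  ℓ ← ℓ + 1
6      L[x] ← ℓ
7      if x − ℓ ≤ c:  c ← x − ℓ;  d ← y − x
```

**Lemma 9.** *Given $\mathsf{nss}$, Algorithm 3 computes $L$ in $O(n)$ time and space.*

*Proof.* Assume inductively that $L$ is correct to the right of $x$. If $x>c$, then $c=i-L[i]$ and $d=\mathsf{nss}[i]-i$ for some $i>x$. Since $x<x+d\le n$, the value $L[x+d]$ is known.

By Lemma 8 we have $x<\mathsf{nss}[x]\le i$. So the $x-c$ symbols that precede $x$, and the $x-c$ symbols that precede $\mathsf{nss}[x]$, lie within $S[c..i)$. They reappear in front of $x+d$ and $\mathsf{nss}[x]+d=\mathsf{nss}[x+d]$, respectively. Line 4 therefore sets $\ell=\min(L[x],x-c)$.

Whether or not $x>c$, line 5 then finds $L[x]$. The frontier argument, applied to the position $x-\ell-1$, bounds the number of tests by $2n$. ∎

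We can now put the pieces together.

**Theorem 10 (Ellert and Fischer [6]).** *All runs of a length-$n$ string over a general ordered alphabet can be computed in $O(n)$ time and space.*

*Proof.* Execute Algorithms 2, 3, and 1 in this order. By Lemmas 7, 9, and 5, this lists the decreasing runs in $O(n)$ time and space. Then do the same with the alphabet order reversed, leaving the sentinels smallest.

A run $\langle s,e,p\rangle$ with $e<n$ ends in a mismatch between two alphabet symbols, so it is decreasing for exactly one of the two orders. A run with $e=n$ is decreasing for both, and we omit it from the second list. Every run is thus reported exactly once. ∎

## 5 Conclusion and Open Questions

Computing runs in linear time takes a stack algorithm that replays its own log, followed by one scan from right to left. Over both alphabet orders, the algorithms make at most $10n+2$ three-way symbol comparisons, since line 7 of Algorithm 2 can reuse the last test of line 5.

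The replay lemma only uses that each step's action is determined by the first mismatch it meets. In contrast, Lemma 8 relies on the lexicographical order. We leave open whether the left LCEs can also be obtained by a pure replay argument, and whether replay helps with runs on tries, a problem raised in [6].
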